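# The quantum Zeno and anti-Zeno effects after many measurements: exponential and stretched-exponential decay

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay rate of a repeatedly measured two-level system is usually computed by assuming that the survival probability after $N$ measurements is the $N$th power of its value after one. We remove this assumption for the spin-boson model with spectral density $J(\omega)\propto\omega^s$ at low frequency. At zero temperature, or for $s\ge1$, we give an explicit condition under which an asymptotic decay rate exists. We then bound the error of the usual formula uniformly in $N$ and find its leading correction. For $0<s<1$ at nonzero temperature, we prove that the decay is never exponential. Instead, the survival probability is $\exp[-(K+o(1))\,t^{(1+s)/2}]$ for every coupling strength, tunneling amplitude, bias and measurement interval. We determine $K$, which shows a Zeno to anti-Zeno crossover of its own.

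## I. Introduction

Frequent measurements can hinder the decay of a quantum state, which is the quantum Zeno effect [1]. They can also hasten it, which is the anti-Zeno effect [2]. Both are usually described by an effective rate $\Gamma(\tau)$, where $\tau$ is the time between measurements. For the spin-boson model, this rate has been found at weak coupling [3] and at small tunneling [4,5]. Khalid and Chaudhry [6] joined the two regimes for super-Ohmic environments by keeping a renormalized tunneling term in the free polaron-frame Hamiltonian. For other environments their method reduces to the small-tunneling one.

The calculations of Refs. [3,5,6] treat one interval and then set $S_N=S_1^N$, where $S_N$ is the probability of surviving $N$ measurements. Later strong-coupling work does the same [7]. A measurement of the spin, however, does not reset the environment. This has been taken into account exactly for pure dephasing [8], and numerically for power-law and $1/f$ environments over finitely many measurements [9,10]. Correlated classical noise has also been studied [11]. To our knowledge, none of this work gives the large-$N$ law for the spin-boson model with tunneling, or a bound on the error of the factorization.

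In this paper we obtain both. We expand in the interaction between different measurement intervals and treat each interval exactly. When the correlation function of the environment is integrable, this gives the decay rate with a controlled error. In a thermal sub-Ohmic environment it is not integrable, and we find the exact leading behavior of $\ln S_N$ with no small parameter.

Polymer expansions have been applied to the unmeasured spin-boson model at weak coupling [12,13], and we borrow that technique. The mechanism behind our second result resembles entropic repulsion in the persistence problem for strongly correlated Gaussian processes [14,15].

## II. Results and Discussion

We consider the Hamiltonian ($\hbar=1$, $\Delta>0$)

$$H_L=\frac{\varepsilon}{2}\sigma_z+\frac{\Delta}{2}\sigma_x+H_B+\frac{\sigma_z}{2}X,$$

where $H_B=\sum_k\omega_kb_k^\dagger b_k$ and $X=\sum_k(g_k^*b_k+g_kb_k^\dagger)$. The spectral density is $J(\omega)=G\omega^s\omega_c^{1-s}e^{-\omega/\omega_c}$, with $G,s>0$.

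The spin starts in $|{\uparrow}\rangle$, and the environment starts in the Gibbs state of $H_B+X/2$ at inverse temperature $\beta$. This is the polaron-frame product state used in Ref. [6]. We shift each oscillator to its equilibrium position and reverse its sign. Up to a constant, the Hamiltonian becomes

$$H=H_B+\frac{\Delta}{2}\sigma_x+P\,(d+X),\tag{1}$$

with $P=|{\downarrow}\rangle\langle{\downarrow}|$, $d=\lambda-\varepsilon$ and $\lambda=\int_0^\infty d\omega\,J/\omega$. The environment is now in the Gibbs state of $H_B$. Its correlation function is $L(t)=\langle X(t)X(0)\rangle=L_0(t)+c(t)$, where

$$L_0(t)=\frac{G\omega_c^{2}\,\Gamma_E(s+1)}{(1+i\omega_ct)^{1+s}},\qquad c(t)=2\int_0^\infty d\omega\,\frac{J(\omega)\cos\omega t}{e^{\beta\omega}-1},$$

and $\Gamma_E$ is Euler's function. Expanding the Bose factor gives

$$c(t)=2G\omega_c^{1-s}\Gamma_E(s+1)\,\mathrm{Re}\sum_{j\ge1}(\omega_c^{-1}+j\beta+it)^{-1-s}.$$

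Replacing this sum by an integral costs $O(|t|^{-1-s})$, so

$$c(t)=c_s|t|^{-s}+O(|t|^{-1-s}),\qquad c_s=\frac{2G\omega_c^{1-s}}{\beta}\,\Gamma_E(s)\cos\frac{\pi s}{2}.\tag{2}$$

Thus $L$ is integrable exactly when the temperature is zero or $s\ge1$. We also define $Q(u)=\int_0^u(u-t)L(t)\,dt$ and

$$q=\mathrm{Re}\,Q(\tau)=\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}(1-\cos\omega\tau)\coth\frac{\beta\omega}{2}>0.$$

We measure $\sigma_z$ at the end of each interval $I_n=[(n-1)\tau,n\tau]$. Let $U$ be the propagator in the interaction picture of $H_B$, and let $M_n=\langle{\uparrow}|U(n\tau,(n-1)\tau)|{\uparrow}\rangle$. Then

$$S_N=\langle M_1^\dagger\cdots M_N^\dagger M_N\cdots M_1\rangle .$$

Expanding in $\Delta$ gives the Feynman–Vernon sum [16]

$$S_N=\sum_{\rm paths}\exp\Big(-id\int x\,dt-\Phi\Big),\tag{3}$$

$$\Phi=\int_{t>t'}dt\,dt'\,x(t)\big[L(t-t')p_+(t')-L^*(t-t')p_-(t')\big].$$

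The paths $p_\pm(t)\in\{0,1\}$ are the values of $P$ on the forward and backward branches, and $x=p_+-p_-$. Each path starts at 0 and flips an even number of times in every $I_n$. A flip on branch $\pm$ has weight $\mp i(\Delta/2)\,dt$. The sum converges absolutely, and it defines $S_N$ for a continuum of modes. We will also write

$$\Phi=\tfrac12\sum_{a,a'=\pm}\iint L_{aa'}(t,t')\,p_a(t)\,p_{a'}(t')\,dt\,dt',$$

where the kernels are continuous and $|L_{aa'}(t,t')|=|L(t-t')|$.

We first treat integrable $L$. Let $\alpha$ be the $\tau$-periodic function given on $I_1$ by

$$\alpha(t)=\min(1,\Delta t/2)\,\min(1,\Delta(\tau-t)/2).$$

Assuming $S_1>0$, define

$$\Lambda_1=\frac{4}{S_1}\int_{I_1}\!dt\int_{\mathbb R\setminus I_1}\!\!dt'\,\alpha(t)|L(t-t')|,\qquad \Lambda_2=\frac{4}{S_1^2}\int_{I_1}\!dt\int_{\mathbb R\setminus I_1}\!\!dt'\,\alpha(t)\alpha(t')|L(t-t')|.$$

**Theorem 1.** *If $\Lambda_1,\Lambda_2\le1/11$, then for every $N$*

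$$|\ln S_N-N\ln S_1|\le4N\Lambda_2.\tag{4}$$

*The ratio $S_{N+1}/S_N$ has a limit $e^{-\Gamma_\infty\tau}$, and*

$$\Gamma_\infty\tau=-\ln S_1-\sum_{m\ge1}\left(\frac{\langle M_1^\dagger M_{m+1}^\dagger M_{m+1}M_1\rangle}{S_1^2}-1\right)+O\big(\Lambda_2(\Lambda_1+\Lambda_2)\big),\tag{5}$$

*with an absolute constant in the error term.*

The proof is in Appendix A. The first term of Eq. (5) is the quantity approximated in Refs. [3,5,6].

To see what the condition means, take $s=3$ and zero temperature, as in Ref. [6], and put $a=\min(1,\Delta\tau/2)$. At distance $y$ from a measurement time, $\alpha\le a\min(1,\Delta y/2)$. Hence

$$\Lambda_1\le\frac{2a\Delta}{S_1}\int_0^\infty u^2|L|\,du=\frac{3\pi Ga}{S_1}\frac{\Delta}{\omega_c},$$

$$\Lambda_2\le\frac{8a^2}{S_1^2}\int_0^\infty\min\Big(\frac{\Delta^2u^3}{24},u\Big)|L|\,du\le\frac{Ga^2}{S_1^2}\frac{\Delta^2}{\omega_c^2}\Big[1+\ln\Big(1+\frac{24\omega_c^2}{\Delta^2}\Big)\Big].$$

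These bounds do not require $\Delta\tau$ to be small. For $G\lesssim1$ and $S_1$ of order one, the second agrees up to a logarithm with the heuristic small parameter of Ref. [6]. As an example, take $G=1$, $\Delta=0.2$ and $\omega_c=10$, as in Fig. 1(a) of that paper. Since $S_1\ge1-a^2$, the theorem applies for all $\tau\le4$, with $\Lambda_2<1.1\times10^{-3}$.

At any coupling strength, the theorem applies once $\Delta$ is small enough. The probability $1-S_1$ is a sum over paths with an odd number of flips on each branch, and $|e^{-\Phi}|\le1$. Therefore, for every $G$,

$$|1-S_1-\Delta^2F|\le\sinh^2\frac{\Delta\tau}{2}-\frac{\Delta^2\tau^2}{4},\qquad F=\frac12\,\mathrm{Re}\int_0^\tau(\tau-u)e^{-idu-Q(u)}du.$$

Since $\Lambda_2=O(\Delta^4)$, we get $\Gamma_\infty=\Delta^2F/\tau+O(\Delta^4)$. This proves the small-tunneling formula [4,5] for arbitrarily many measurements.

This rate is positive for small $\Delta$. Indeed, $Q$ has Lévy–Khintchine form, so $e^{-Q(u)}=\int e^{-iEu}\mathcal P(dE)$ for a probability measure $\mathcal P$. Then

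$$F=\int\mathcal P(dE)\,\frac{\sin^2[(d+E)\tau/2]}{(d+E)^2}.$$

This could vanish only if $\mathcal P$ were supported on a lattice of spacing $2\pi/\tau$, which would force $q=0$.

At any tunneling amplitude, the theorem applies once $G$ is small enough, provided $S_1\ne0$ at $G=0$. Let $H_S=(\varepsilon\sigma_z+\Delta\sigma_x)/2$, and extend periodically the weak value

$$W(t)=\frac{\langle{\uparrow}|e^{-iH_S(\tau-t)}Pe^{-iH_St}|{\uparrow}\rangle}{\langle{\uparrow}|e^{-iH_S\tau}|{\uparrow}\rangle},\qquad t\in I_1.$$

To first order in $G$, each bracket in Eq. (5) is minus the average of the part of $\Phi$ that links the two intervals. In this average, $p_+$ is replaced by $W$ and $p_-$ by $W^*$. Thus

$$\Gamma_\infty\tau=-\ln S_1-4\int_0^\tau dt'\int_\tau^\infty dt\;\mathrm{Im}\,W(t)\;\mathrm{Im}\big[L(t-t')W(t')\big]+O(G^2).\tag{6}$$

The new term is of first order in $G$, like the environmental term kept in Refs. [3,6]. It does not vanish identically. For small $\tau$ we have $W\simeq-\frac14\Delta^2t(\tau-t)(1+i\varepsilon\tau/2)$, and $\int_0^\infty\mathrm{Im}\,L\,dt=-\lambda$. The term then adds $\lambda\varepsilon\Delta^4\tau^6/288$ to $\Gamma_\infty\tau$ at leading order.

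We now turn to the remaining case, where $L$ is not integrable. For positive step functions $\mu$ on $[0,1]$, define

$$\mathcal E(\mu)=\int_0^1\!\!\int_0^1\frac{\mu(y)\mu(y')}{|y-y'|^s}\,dy\,dy',\qquad \kappa_s=\sup_\mu\frac{\big(\int_0^1\mu^{2/3}\big)^{3/2}}{\mathcal E(\mu)^{1/2}}.$$

**Theorem 2.** *Let $0<s<1$ and $\beta<\infty$. For all $G,\Delta,\tau,\omega_c>0$ and all real $\varepsilon$,*

$$\lim_{N\to\infty}\frac{-\ln S_N}{(N\tau)^{(1+s)/2}}=K\equiv\kappa_s\,\Delta\sqrt{\frac{1-e^{-q}}{c_s\,\tau}}.\tag{7}$$

*In particular, the asymptotic decay rate is zero.*

The proof is in Appendices B and C. The number $\kappa_s$ depends only on $s$ and satisfies

$$\frac{(1-s)(2-s)}{2}\le\kappa_s^2\le\frac{\cos(\pi s/2)}{\pi}\,\frac{\Gamma_E(\frac{1+s}2)^2}{\Gamma_E(1+s)}.$$

The lower bound comes from $\mu=1$. The upper bound follows from $(\int\mu^{2/3})^{3/2}\le\int\mu$ and the minimal Riesz energy of an interval, attained by the density proportional to $[y(1-y)]^{(s-1)/2}$ [17]. For example, $0.612<\kappa_{1/2}<0.618$.

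The exponent has a simple origin. Thermal noise can hold the spin at a large detuning $y$ for a time $t$ with probability about $\exp(-{\rm const}\cdot y^2t^s)$. At that detuning, the loss per measurement is of order $\Delta^2/y^2$. Balancing the two costs gives $y\sim t^{(1-s)/4}$.

Equation (7) differs from the factorized result in several ways.

- $K$ is linear in $\Delta$ and independent of $\varepsilon$. No finite order of perturbation theory in $\Delta^2$ gives this.
- $K$ decreases with $G$ at every coupling strength, because $q$ and $c_s$ are both proportional to $G$. It falls as $G^{-1/2}$ at strong coupling. It has a nonzero limit as $G\to0$, so the limits $G\to0$ and $N\to\infty$ do not commute.
- $K\propto\tau^{1/2}$ for small $\tau$, and $K\propto\tau^{-1/2}$ for large $\tau$. A crossover from Zeno to anti-Zeno behavior therefore always occurs. It lies at a solution of $\tau\,dq/d\tau=e^q-1$, which involves neither $\Delta$ nor $\varepsilon$.

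## III. Conclusion

We have found the survival probability of the spin-boson model after many measurements without assuming that it factorizes. For integrable correlations, and under the condition of Theorem 1, Eqs. (4)–(6) bound and correct the usual decay rate. For a thermal sub-Ohmic environment, Eq. (7) replaces it at all parameter values. At small tunneling the classification is complete: the asymptotic rate is positive if and only if the temperature is zero or $s\ge1$.

The condition of Theorem 1 is sufficient rather than necessary. It is not uniform in $G$, and our bounds do not verify it when $G\approx1$, $\Delta/\omega_c\approx0.2$ and $\Delta\tau\gtrsim1$. Theorem 2 gives no rate of convergence, and it needs the power law in $J$ to extend to zero frequency. Its regime may begin only when $S_N$ is very small. We have not treated the second protocol of Ref. [6], in which the system evolution is undone before each measurement.

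## Appendix A: The expansion over measurement intervals

Write $\Phi=\sum_n\Phi_n+\sum_{n<m}\Phi_{nm}$, according to the intervals containing the two times. The forest formula [18] states that

$$e^{-\sum_{n<m}\Phi_{nm}}=\sum_{\text{forests }\mathcal F}\int_{[0,1]^{\mathcal F}}dw\prod_{nm\in\mathcal F}(-\Phi_{nm})\;e^{-\sum_{n<m}w_{nm}\Phi_{nm}}.$$

Here $w_{nm}$ is the smallest parameter on the path from $n$ to $m$ in $\mathcal F$, or zero if there is no such path. With $w_{nn}=1$, the matrix $w$ is positive semidefinite.

Let $Z_V$ be the sum (3) over paths that flip only in the intervals $n\in V$, and write $Z_n=Z_{\{n\}}$. The contribution of a forest factorizes over its trees, so

$$Z_V=\Xi_V\prod_{n\in V}Z_n,\qquad \Xi_V=\sum_{\{\gamma_i\}}\prod_iz(\gamma_i).\tag{A1}$$

The sum is over families of disjoint subsets of $V$, each with at least two elements. The weights are

$$z(\gamma)\prod_{n\in\gamma}Z_n=\sum_{\text{trees }\mathcal T\text{ on }\gamma}\int dw\sum_{\rm paths}\prod_{nm\in\mathcal T}(-\Phi_{nm})\,e^{-id\int x-\Phi^w},\tag{A2}$$

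where $\Phi^w=\sum\Phi_n+\sum w_{nm}\Phi_{nm}$. Exchanging the two branches shows that $z$ is real.

Each tree line is a sum of four integrals $\int_{I_n}\int_{I_m}L_{aa'}\,p_a(t)p_{a'}(t')$. We call these factors $p_a(t)$ *marks*. A mark inserts the projector $P$ at time $t$ on branch $a$. Every interval of $\gamma$ carries at least one mark.

We use the following standard criterion [19].

**Lemma A.** *Suppose that $\sum_{\gamma\ni n}2^{|\gamma|}|z(\gamma)|\le1$ for every $n$. Then*

$$\Big|\frac{\Xi_V}{\Xi_{V\setminus n}}-1\Big|\le\frac12\sum_{n\in\gamma\subset V}2^{|\gamma|}|z(\gamma)|\le\frac12,\qquad|\ln\Xi_V|\le\sum_{\gamma\subset V}2^{|\gamma|}|z(\gamma)|.$$

*Proof.* Use induction on $|V|$ in the identity

$$\frac{\Xi_V}{\Xi_{V\setminus n}}=1+\sum_{n\in\gamma\subset V}z(\gamma)\frac{\Xi_{V\setminus\gamma}}{\Xi_{V\setminus n}}.\tag{A3}$$

The last ratio is a product of $|\gamma|-1$ factors, each of modulus at most 2 by the induction hypothesis. This gives the first bound. For the second, remove the points one at a time and use $|\ln(1+y)|\le2|y|$ for $|y|\le1/2$. ∎

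*Proof of Theorem 1.* Write $w_{nm}=\sum_ie_{ni}e_{mi}$ with real $e_{ni}$. Take independent copies $X^{(i)}$ of the environment, and couple the spin during $I_n$ to $\sum_ie_{ni}X^{(i)}$. These fields have correlation function $w_{nm}L$.

For fixed marks, the path sum in (A2) is therefore the expectation of a product of operators $\langle{\uparrow}|UPU\cdots PU|{\uparrow}\rangle$, one for each interval and branch. All of them are contractions. Duhamel's formula gives

$$\|\langle{\downarrow}|U(t,t')|{\uparrow}\rangle\|\le\min(1,\Delta|t-t'|/2),$$

and likewise with the arrows exchanged. Apply this before the first mark and after the last mark on a branch. Each interval then supplies a factor $\alpha(t)$, evaluated at any one of its marks that we choose.

Root the tree at $n$. Assign the factor of each other vertex to the line joining it to its parent, and the factor of the root to one of its lines. Sum over positions from the leaves inward. The distinguished line gives at most $\Lambda_2$, and every other line gives at most $\Lambda_1$. There are $k^{k-2}$ labeled trees on $k$ vertices, so

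$$\sum_{\gamma\ni n,\,|\gamma|=k}|z(\gamma)|\le\frac{k^{k-2}}{(k-1)!}\Lambda_2\Lambda_1^{k-2}\le\Lambda_2(e\Lambda_1)^{k-2}.\tag{A4}$$

Hence

$$\sum_{\gamma\ni n}2^{|\gamma|}|z(\gamma)|\le\frac{4\Lambda_2}{1-2e\Lambda_1}\le8\Lambda_2\le\frac8{11}.$$

Since $Z_n=S_1$ and $|\gamma|\ge2$, Lemma A gives Eq. (4).

For the limit, translate the intervals so that the last one is fixed and $V$ increases with $N$. Multiply every $z$ by a complex number $\zeta$. The ratios in (A3) are analytic and uniformly bounded for $|\zeta|<11/8$. Their Taylor coefficients converge along every increasing sequence of sets, by induction on the order in (A3) and dominated convergence. Vitali's theorem then gives convergence at $\zeta=1$.

Finally, in (A3) the sets with $|\gamma|\ge3$ contribute $O(\Lambda_1\Lambda_2)$. The pairs have total absolute weight at most $\Lambda_2$, and their ratios are $1+O(\Lambda_2)$. By (A1), $z(\{1,m+1\})$ is the bracket in Eq. (5). Taking the logarithm proves that equation. ∎

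## Appendix B: The survival probability at large detuning

From now on $0<s<1$, and we use units with $\tau=1$. Constants $C$ may depend on the model parameters, but not on $N$.

Let $Z(b)\in[0,1]$ be the survival probability at *zero* temperature, with $d$ replaced by a real, continuously differentiable function $b(t)$. Let $Q_0$ be the zero-temperature value of $Q$, and define

$$\xi_n=\int_{I_n}b\,dt,\qquad v_n=\sup_{I_n}|\dot b|,\qquad\delta_n=\frac{(1+v_n)^2}{\xi_n^2},\qquad\phi(y)=\frac{\Delta^2}{2}\Big(1-\mathrm{Re}\,e^{-iy-Q_0(1)}\Big).$$

Note that $\phi_0\le\phi\le\Delta^2$ for some $\phi_0>0$. Let $l_j\le C(1+j)^{-1-s}$ bound $|L_0(t-t')|$ when $t$ and $t'$ lie in intervals whose labels differ by $j$.

**Lemma B.** *There are constants $\delta_*>0$ and $C$, independent of $b$ and $N$, with the following property. Split $\{1,\dots,N\}$ into sets $B$ and $O$, with $\delta_n\le\delta_*$ on $B$. Put $r_n=\sum_{m\in O}l_{|n-m|}$. Then*

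$$\ln Z(b)\le-\sum_{n\in B}\frac{\phi(\xi_n)}{\xi_n^2}+C\sum_{n\in B}\big(\delta_n^{3/2}+\delta_nr_n\big).\tag{B1}$$

*If $O$ is empty, the reverse inequality holds with $C$ replaced by $-C$.*

Nothing is assumed about the intervals in $O$. This is what allows $\Delta$ to be arbitrary.

*Proof.* **Step 1: the intervals in $O$.** Sum over the paths on $O$ alone, with their own weight and any number of marks. The result is an expectation of a product of contractions, so its modulus is at most 1. Write $f\cdot p=\sum_a\int_Of_ap_a\,dt$. Expanding the exponential shows that inserting $e^{-f_0\cdot p}\prod_{i\ge1}(f_i\cdot p)$ gives a sum of modulus at most

$$e^{\|f_0\|_1}\prod_{i\ge1}\|f_i\|_1.\tag{B2}$$

**Step 2: integration by parts.** Consider paths on a set $\gamma\subset B$, possibly together with $O$. Their weight is $e^{-i\int bx-\Phi^w}$, where $0\le w\le1$ and $w=1$ within $O$.

Choose at most three flips in each interval of $\gamma$. Require that, with the marks and all other flips fixed, the chosen times range independently over subintervals. A chosen time $u\in I_n$ then enters through $e^{\pm i\xi_nu}e^{-\Psi}$. Here $\Psi$ consists of the terms of $\Phi^w$ that involve $\gamma$, together with $i\sum_{n\in\gamma}\int_{I_n}(b-\xi_n)x$.

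Integrate by parts once in each chosen time. Each gives a factor $1/|\xi_n|$, with two boundary terms and one derivative term. Since $\Psi$ is quadratic in the paths, it has the following properties.

- $\Psi$ is a term of modulus at most $C|\gamma|$, plus a form $f_0\cdot p$ with $\|f_0\|_1\le C|\gamma|$.
- $\partial_u\Psi$ is a term of modulus at most $C(1+v_n)$, plus a form $f\cdot p$ with $\|f\|_1\le C$.
- For distinct chosen times $u\in I_n$ and $u'\in I_m$, $\partial_u\partial_{u'}\Psi$ is independent of the paths on $O$ and is bounded by $l_{|n-m|}$.
- Third derivatives in distinct chosen times vanish.

A mixed derivative of $e^{-\Psi}$ is thus a sum over partial pairings of the differentiated times. Such a pairing is specified by giving each time a partner or none. After using (B2), the sum is therefore at most

$$e^{C|\gamma|}\prod_u\Big[C(1+v_{n(u)})+6\sum_{j\ge0}l_j\Big],$$

where $n(u)$ labels the interval containing $u$. Consequently, the integral over the chosen flips and the paths on $O$ is bounded by

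$$C^{|\gamma|}\prod_u\delta_{n(u)}^{1/2}.\tag{B3}$$

Any additional form $f\cdot p$ multiplies this bound by $\|f\|_1$. Summing over the unchosen flips costs a further constant per interval, because $j$ ordered times have volume $1/j!$.

**Step 3: one interval.** By unitarity, $1-Z_n$ is a sum over paths with an odd number of flips on each branch. Suppose that one branch has at least three flips. Choose its first and last flips, and the last flip of the other branch. By (B3), all such paths contribute $O(\delta_n^{3/2})$.

The paths with one flip on each branch contribute

$$\frac{\Delta^2}{4}\int_{I_n}\!\int_{I_n}du\,du'\,\exp\Big(-i\int_u^{u'}b\,dt-Q_0(u'-u)\Big).$$

Integrate by parts in $u$ and $u'$ against $e^{-i\xi_n(u'-u)}$. The four corner terms give $\phi(\xi_n)/\xi_n^2$. Every other term retains an integral, and one more integration by parts bounds it by $C(1+v_n)^3/|\xi_n|^3$. Hence

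$$1-Z_n=\phi(\xi_n)/\xi_n^2+O(\delta_n^{3/2}).\tag{B4}$$

**Step 4: trees.** Apply the forest formula to $B\cup\{o\}$, where the single vertex $o$ stands for all of $O$. Every interval of $B$ that meets a tree line has a branch with a mark. On that branch, choose the last flip before the earliest mark and the first flip after the latest mark. Both exist, since the path is 0 at the ends of the interval and 1 at the marks. They range independently, and moving them does not affect the marks.

By (B3), the weight of a tree is at most $\prod_n(C\delta_n)$, times $l_{|n-m|}$ for each line $nm$ and $r_n$ for each line $no$.

For small $\delta_*$, Eq. (B4) gives $Z_n\ge1/2$, and the tree count used in (A4) verifies the hypothesis of Lemma A on $B$. For $|\gamma|\ge2$ we have

$$\prod_{n\in\gamma}\delta_n\le\delta_*^{|\gamma|-2}\sum_{n\in\gamma}\delta_n^2,$$

so $|\ln\Xi_B|\le C\sum_{n\in B}\delta_n^2$. Together with (B4), this proves the lemma when $O$ is empty.

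In general, let $B'$ be the set of intervals in the tree containing $o$. If $B'$ is empty, that tree has weight of modulus at most 1. The rest of the forest sums to $Z_{B\setminus B'}\le4^{|B'|}Z_B$.

Deleting $o$ leaves disjoint trees, each rooted at a vertex $n$ that was joined to $o$. By the same tree count, the trees with root $n$ have total weight at most $C\delta_nr_n$, including the powers of 4. Dropping the disjointness condition gives

$$Z(b)\le Z_B\exp\Big(C\sum_{n\in B}\delta_nr_n\Big),$$

which proves (B1). ∎

## Appendix C: The stretched-exponential law

Let $\eta$ be the centered stationary Gaussian process with covariance $c(t)$. It has smooth paths and spectral density $J(|\omega|)/(e^{\beta|\omega|}-1)$. The thermal part of $e^{-\Phi}$ equals $\mathbb E\,e^{-i\int\eta x}$, so

$$S_N=\mathbb E\,Z(d+\eta).$$

We write $\|h\|$ for the Cameron–Martin norm and use two standard facts [20].

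- If $|Y(\eta+h)-Y(\eta)|\le R\|h\|$ for all $h$, then $\mathbb Ee^{Y-\mathbb EY}\le e^{R^2/2}$. It follows that $\mathbb P(|Y-\mathbb EY|>y)\le2e^{-y^2/2R^2}$.
- For bounded $Y$, $\mathbb E\,Y(\eta)=\mathbb E[Y(\eta+h)e^{-\hat h(\eta)-\|h\|^2/2}]$, where $\hat h$ is a centered Gaussian variable that is odd in $\eta$.

Set

$$\rho=N^{(1-s)/4},\qquad\Theta=N/\rho^2=N^{(1+s)/2},\qquad A=\tfrac12\Delta^2(1-e^{-q}).$$

Note that $q=\mathrm{Re}\,Q_0(1)+\frac12\mathrm{Var}\int_{I_1}\eta$. For a positive step function $\mu$, let $u_\mu(y)=c_s\int_0^1|y-y'|^{-s}\mu(y')\,dy'$, and define

$$\mathcal D(\mu)=\tfrac32(2A)^{1/3}\!\int_0^1\mu^{2/3}-\tfrac12c_s\mathcal E(\mu),\qquad\mathcal I(\mu)=\tfrac12c_s\mathcal E(\mu)+A\int_0^1u_\mu^{-2}.$$

We will prove that, for every such $\mu$,

$$-\mathcal I(\mu)\le\liminf\frac{\ln S_N}{\Theta}\le\limsup\frac{\ln S_N}{\Theta}\le-\mathcal D(\mu).\tag{C1}$$

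We then show that the two sides meet.

**The upper bound.** Fix a small $\nu>0$. Group the intervals into blocks $[j\ell,(j+1)\ell]$, and put any leftover intervals in $O$. For $b=d+\eta$, let $y_j=b(j\ell)$, and let $Y_j$ be the supremum of $|\dot b|$ on block $j$. Call the block *good* if $Y_j\le\ell^{s/4}$ and $|y_j|\ge\ell^2$.

Let $B$ be the union of the good blocks. On a good block,

$$\xi_n=y_j\big[1+O(\ell^{s/4-1})\big],\qquad\delta_n\le C\ell^{s/2}/y_j^2,\qquad\sum_nr_n\le C\ell^{1-s}.$$

The errors in (B1) are therefore $O(\ell^{-s/2})$ relative to the main term. For large $\ell$, we obtain

$$\ln Z\le-(1-\nu)\frac{\ell}{\rho^2}\sum_jg_j,\qquad g_j=\chi_j\,\bar\phi_j\min(M,\rho^2/y_j^2).\tag{C2}$$

Here $\bar\phi_j$ is the average of $\phi(\xi_n)$ over the block, and $M$ is a constant fixed below. The cutoff $\chi_j\in[0,1]$ is a Lipschitz function of $(Y_j,y_j)$. It vanishes unless the block is good, and equals 1 if $Y_j\le\ell^{s/4}/2$ and $|y_j|\ge2\ell^2$. Each $g_j$ is Lipschitz in the $C^1$ norm on its block, uniformly in $N$.

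Split $\eta=\eta_<+\eta_>$ into independent parts with frequencies below and above $\omega_0$. Call a block *tame* if $|\dot\eta_<|\le1$ on it. We choose the parameters in the following order.

1. Take $M_0$ with $AM_0\ge\frac32(2A)^{1/3}\sup\mu^{2/3}$.
2. Increase $\ell$ until $\ell^{s/4}\ge4$ and, with probability at least $1-\nu/2$, $|\dot\eta_>|\le\ell^{s/4}/2-1$ throughout a block. Gaussian tails and a union bound make this possible uniformly in $\omega_0$.
3. Take $\omega_0$ so small that the supremum of $|\dot\eta_<|$ on a block has mean at most $\nu$, and that $\frac12\Delta^2\big(1-e^{-q+\frac12\mathrm{Var}\int_{I_1}\eta_<}\big)\ge A-\nu$. Writing $\mathbb E_>$ for the average over $\eta_>$, we then have $\mathbb E_>\bar\phi_j\ge A-\nu$ for every $\eta_<$.
4. Take $R$ with $(1-\nu)R\ge2\ell^2$ and $\mathbb P(|d+\eta_>(0)|>\nu R)\le\nu/2$.

Consider a tame block, and put $y=\eta_<(j\ell)$. If $|y|\ge R$, then with probability at least $1-\nu$ we have $\chi_j=1$ and $|y_j|\le(1+\nu)|y|$. Thus

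$$\mathbb E_>g_j\ge(A-C\nu)\min(M,\rho^2/y^2).$$

If $|y|<R$, consider the event that $\eta_>$ lies within $C^1$ distance 1 of the constant $R+|d|+2\ell^2+1$ on the block. This event has probability $\pi_0>0$, because $\eta_>$ has full support in $C^1$ of the block. To see this, note that a continuous linear functional on that space is a compactly supported distribution. If it vanishes almost surely, its Fourier transform is an entire function that vanishes for $|\omega|>\omega_0$, so the functional is zero.

On this event, $g_j\ge\phi_0M$ for large $N$. We now fix $M\ge M_0$ with $\pi_0\phi_0M\ge AM_0$. In both cases,

$$\mathbb E_>g_j\ge(A-C\nu)\min(M_0,\rho^2/y^2).\tag{C3}$$

The spectral densities of $\eta_>$ and $\dot\eta_<$ remain bounded when multiplied by $1+\omega^4$. For either process, Sobolev's inequality therefore gives

$$\sum_j\|h\|^2_{C^1(\text{block }j)}\le C\|h\|^2.$$

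A sum of uniformly Lipschitz block functions thus has Lipschitz constant $O(\sqrt N)$. Apply concentration to $\sum_jg_j$ at fixed $\eta_<$, and to $\sum_j\min(1,\sup_{\text{block }j}|\dot\eta_<|)$. Outside an event of probability $e^{-c'N}$, with $c'>0$, we find that

- $\sum_jg_j\ge\sum_j\mathbb E_>g_j-\nu N/\ell$, and
- at most $2\nu N/\ell$ blocks are not tame.

The exceptional event is negligible, since $Z\le1$ and $\Theta=o(N)$.

Put $\mu_j=\mu(j\ell/N)$. The arithmetic–geometric mean inequality and the choice of $M_0$ give

$$A\min(M_0,\rho^2/y^2)\ge\tfrac32(2A)^{1/3}\mu_j^{2/3}-\mu_j|y|/\rho.$$

Combining this with (C2) and (C3), we have outside the exceptional event

$$\ln Z\le-\Theta\Big[\tfrac32(2A)^{1/3}\!\int\mu^{2/3}-C\nu-o(1)\Big]+Y,\qquad Y=\frac{\ell}{\rho^3}\sum_j\mu_j|\eta_<(j\ell)|.$$

The constant in $C\nu$ depends only on $\mu$ and the model.

We have $\mathbb EY=O(N/\rho^3)=o(\Theta)$. The covariance of $\eta_>$ is $O(1/|t|)$, because its spectral density has bounded variation. The covariance $c_<$ of $\eta_<$ is therefore asymptotic to $c_s|t|^{-s}$. The squared Lipschitz constant of $Y$ is at most

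$$\frac{\ell^2}{\rho^6}\sum_{i,j}\mu_i\mu_j|c_<((i-j)\ell)|=\Theta\,[c_s\mathcal E(\mu)+o(1)].$$

Hence $\ln\mathbb Ee^Y\le\Theta[\frac12c_s\mathcal E(\mu)+o(1)]$. Letting $N\to\infty$ and then $\nu\to0$ proves the upper bound in (C1).

**The lower bound.** Define

$$h_0(t)=\rho^{-3}\int_0^Nc(t-t')\,\mu(t'/N)\,dt'.$$

By Eq. (2), $\|h_0\|^2=\Theta[c_s\mathcal E(\mu)+o(1)]$, and $h_0(t)=\rho[u_\mu(t/N)+o(1)]$ uniformly on $[0,N]$. Also $u_\mu\ge c_s\int\mu>0$. The derivative $\dot h_0$ is $\rho^{-3}$ times a finite combination of translates of $c$. It is therefore bounded, and $\int_0^N|\dot h_0|\,dt\le C\rho$.

We next adjust $h_0$ so that it sits at the minima of $\phi$. Let $\tilde h$ be piecewise constant, with values in the lattice $2\pi\mathbb Z-d-\mathrm{Im}\,Q_0(1)$. It starts at the lattice point nearest $h_0(0)$, and moves to a neighboring point whenever $h_0$ reaches that point. It has $O(\rho)$ jumps. The function $\tilde\sigma=(\tilde h-h_0)\mathbf 1_{[0,N]}$ is bounded by $2\pi$ and has total variation $O(\rho)$.

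Let $\sigma$ be the convolution of $\tilde\sigma$ with a real Schwartz function of unit integral whose Fourier transform is supported in $[-1,1]$. Then $\sigma$ and $\dot\sigma$ are bounded, and $\int|\sigma-\tilde\sigma|\,dt\le C\rho$.

On $[-1,1]$ the spectral density of $\eta$ is at least a constant times $|\omega|^{s-1}$. Use Plancherel's theorem for $|\omega|<\rho^2/N$. At higher frequencies, bound the Fourier transform of $\tilde\sigma$ by $C\rho/|\omega|$. This gives

$$\|\sigma\|^2\le C\big[N(\rho^2/N)^{1-s}+\rho^2(\rho^2/N)^{-s}\big]=2C\rho^{-2s}\Theta=o(\Theta).$$

Take $h=h_0+\sigma$ and $b=d+h+\eta$. Then

$$\mathbb E\,\phi(\xi_n)=\frac{\Delta^2}{2}\Big[1-e^{-q}\cos\Big(d+\mathrm{Im}\,Q_0(1)+\int_{I_n}h\,dt\Big)\Big].$$

Since $h=\tilde h+\sigma-\tilde\sigma$ on $[0,N]$, we get $\sum_n|\mathbb E\phi(\xi_n)-A|\le C\rho=o(N)$.

Let $\Omega$ be the event that $|\eta|+|\dot\eta|\le\rho^{1/4}$ on $[0,N]$. It is symmetric under $\eta\to-\eta$, and $\mathbb P(\Omega)\to1$. On $\Omega$ we have $\xi_n=\rho[u_\mu(n/N)+o(1)]$ and $\delta_n\le C\rho^{-3/2}$. Lemma B applies with $O$ empty, and its error is $O(N\rho^{-9/4})=o(\Theta)$.

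Shift $\eta$ by $h$, restrict to $\Omega$, and use Jensen's inequality. The term $\hat h$ averages to zero by symmetry, and $\mathbb E[\phi\,|\,\Omega]\le\mathbb E\phi/\mathbb P(\Omega)$. Therefore

$$\ln S_N\ge\ln\mathbb P(\Omega)-\tfrac12\|h\|^2+\mathbb E[\ln Z(b)\,|\,\Omega]\ge-\Theta\,[\mathcal I(\mu)+o(1)].$$

This completes the proof of (C1).

**Matching the bounds.** Optimizing over a constant factor in $\mu$ gives

$$\sup_\mu\mathcal D(\mu)=\kappa_s\sqrt{2A/c_s}=K.$$

This is finite because $\mathcal E(\mu)\ge(\int\mu)^2$.

Now let $\mu$ maximize $\mathcal D$ among nonnegative functions that are constant on $j$ equal subintervals. The same inequality shows that a maximizer exists. It is strictly positive, because $\mu^{2/3}$ has infinite slope at zero.

Let $\Pi_j$ be the projection that averages over these subintervals, and put $\bar u=\Pi_ju_\mu$. The stationarity condition is $\bar u=(2A/\mu)^{1/3}$. It implies

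$$\mathcal D(\mu)=c_s\mathcal E(\mu)=(2A)^{1/3}\!\int\mu^{2/3}=\tfrac12c_s\mathcal E(\mu)+A\int\bar u^{-2}.\tag{C4}$$

This number lies between $K$ and the positive maximum over constant functions. Hence $u_\mu$ and $\bar u$, which are both at least $c_s(\int\mu^{2/3})^{3/2}$, are bounded away from zero uniformly in $j$.

The kernel $c_s|y-y'|^{-s}$ defines a positive compact operator $\mathcal C$ on $L^2[0,1]$, and $\Pi_j\to1$ strongly. Thus

$$\|u_\mu-\bar u\|_2\le\|(1-\Pi_j)\mathcal C^{1/2}\|\,K^{1/2}\to0.$$

By (C4), $\mathcal I(\mu)\le K+o(1)$ as $j\to\infty$. Equation (C1) now gives $\ln S_N/\Theta\to-K$. Restoring units, with $\Delta\to\Delta\tau$ and $c_s\to c_s\tau^{2-s}$, gives Eq. (7). ∎

## References

1. B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).
2. A. G. Kofman and G. Kurizki, Nature **405**, 546 (2000).
3. A. Z. Chaudhry, arXiv:1604.06561.
4. D. Segal and D. R. Reichman, arXiv:cond-mat/0701655.
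5. A. Z. Chaudhry, arXiv:1701.07283.
6. B. Khalid and A. Z. Chaudhry, arXiv:1811.11520.
7. G. Khan, H. Soomro, M. U. Baig, I. Javed, and A. Z. Chaudhry, arXiv:2112.04850.
8. A. Z. Chaudhry and J. Gong, Phys. Rev. A **90**, 012101 (2014).
9. S. He, Q.-H. Chen, and H. Zheng, arXiv:1702.00514.
10. S. He, C. Wang, L.-W. Duan, and Q.-H. Chen, arXiv:1710.02110.
11. M. M. Müller, S. Gherardini, and F. Caruso, arXiv:1608.05802.
12. W. De Roeck and A. Kupiainen, arXiv:1109.5582.
13. A. Abdesselam, arXiv:1005.4366.
14. A. Dembo and S. Mukherjee, arXiv:1508.06659.
15. N. Feldheim, O. Feldheim, and S. Muirhead, arXiv:2605.20587.
16. R. P. Feynman and F. L. Vernon, Ann. Phys. **24**, 118 (1963); A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).
17. N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).
18. D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.
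19. C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971); R. Bissacot, R. Fernández, and A. Procacci, J. Stat. Phys. **139**, 598 (2010).
20. V. I. Bogachev, *Gaussian Measures* (AMS, 1998); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).
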